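\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\title{Species and points of non-commutative $\mathbb{P}^1$'s over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

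\begin{abstract}
We extend Chan and Nyman's description of regular modules over bimodule species from fields to division rings, in every characteristic and for both affine types. Each endofinite simple regular module splits off a uniserial category, and if there is at least one such module, what remains is governed by a simple Dedekind domain. There are at most two such modules, unless they are parametrized by all the places of a field of transcendence degree one. An example built from the Airy equation has none.
\end{abstract}

\maketitle

Throughout, $D_0$ and $D_1$ are division rings of any characteristic. They may be infinite dimensional over their centres.

\section{Introduction}

The regular modules over the Kronecker algebra fall into uniserial categories, one for each closed point of the projective line. Dlab and Ringel \cite{DR}, \cite{Rin} studied the more general species
$$\Lambda=\begin{pmatrix}D_0&V\\0&D_1\end{pmatrix},$$
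where $V$ is a bimodule whose left and right dimensions have product $4$. When $\Lambda$ is a finite dimensional algebra, Kronecker's picture survives. Crawley-Boevey \cite{CB} showed that the simple regular modules are again the closed points of a curve.

Without finite dimensionality the picture changes. Ringel \cite[Section 7]{Rin} treated non-simple $V$ using skew polynomial rings. Chan and Nyman \cite{CN1} dealt with all bimodules of dimension $(2,2)$ over \emph{fields of characteristic $\neq2$}. They found a normal family of elements $g$ in Van den Bergh's non-commutative symmetric algebra $A=\mathbb{S}^{nc}(V)$. They then proved that the category of regular modules is the product of a uniserial category and the category of finite length $A[g^{-1}]_{00}$-modules. Under the same hypotheses, with $V$ simple, Ryder \cite{Ryd} showed that $A[g^{-1}]_{00}$ is a Dedekind domain, and is a simple ring if $V$ is non-algebraic. The derived equivalence between $\Lambda$ and the non-commutative projective line $\mathbb{P}^{nc}(V)$ was extended to division rings in \cite{CN2}, as was Grothendieck splitting. The description of the regular modules was not. Its proof uses explicit formulas for $g$, which come from the fact that a simple bimodule over fields is itself a field.

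In this paper we replace $g$ by something intrinsic. We say $V$ is \emph{affine} if it has dimension $(2,2)$, $(1,4)$ or $(4,1)$ and has symmetric duals. The latter is the standing hypothesis of \cite{CN2}, and is automatic in dimension $(2,2)$ over fields. A module is \emph{endofinite} if it has finite length over its endomorphism ring. Let $X$ be the set of isomorphism classes of endofinite simple objects in the category of regular $\Lambda$-modules. We call its elements \emph{points}.

\begin{theorem}\label{thm.1}
Let $V$ be affine. The category of regular $\Lambda$-modules is equivalent to
$$\Big(\coprod_{x\in X}\sT_x\Big)\times\sF,$$
where $\sT_x$ is uniserial with one indecomposable of each positive length, and $\sF$ has no non-zero endofinite object. If $X\neq\emptyset$, then $\sF$ is equivalent to the category ${\sf tors}\,R$ of finitely generated torsion modules over a simple Dedekind domain $R$.

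More generally, for every non-empty $Y\subseteq X$, the category of regular modules is equivalent to $(\coprod_{y\in Y}\sT_y)\times{\sf tors}\,R_Y$. Here $R_Y$ is a Dedekind domain whose non-zero maximal ideals are in bijection with $X\setminus Y$.
\end{theorem}

The decomposition in \cite{CN1} is the case where $Y$ is the single point $g=0$. Our second result determines $X$. Let $Q$ be the function skew field of $\mathbb{P}^{nc}(V)$, let $C$ be its centre, and let $k\subseteq C$ be the field of constants (see Section~\ref{sec.lattices}).

\begin{theorem}\label{thm.2}
Let $V$ be affine.
\begin{enumerate}
\item If $C=k$, then $X$ has at most two elements.
\item If $C\neq k$, then $C$ has transcendence degree one over $k$, and $X$ is infinite and in natural bijection with the set of places of $C/k$. If moreover $k$ is perfect, then $C/k$ is finitely generated.
\end{enumerate}
\end{theorem}

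In particular, three points force the existence of a central curve. Over fields, a bimodule of dimension $(2,2)$ always has a point. Over division rings it need not, so the method of \cite{CN1} could not have been extended to them.

\begin{theorem}\label{thm.3}
The set $X$ can have $0$, $1$, $2$ or infinitely many elements. In particular, over the first Weyl skew field there is an affine bimodule $V$ of dimension $(2,2)$ for which every $A_{ij}$ with $i\leq j$ is a simple bimodule. For this $V$, the algebra $A$ has no non-zero normal family of positive degree, and $\Lambda$ has no non-zero endofinite regular module.
\end{theorem}

Some special cases of Theorem~\ref{thm.2} have precedents. For finite dimensional $\Lambda$ it is contained in \cite{CB}. For non-simple $V$, the alternative ``at most two or infinitely many'' is essentially Cauchon's description of the ideals in a skew polynomial ring \cite{Cau}. A dichotomy in the same spirit, for affine complex Dedekind domains, is due to Goodearl and Stafford \cite{GS}. As far as we know, the results above are new for simple bimodules over general division rings. We do not classify the simple $R$-modules, and when $X$ is empty we obtain no further decomposition of $\sF$.

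Section~\ref{sec.line} recalls what we need from \cite{CN2} and sets up rank, degree and lattices. In Section~\ref{sec.points} we twist bundles by a point. This twist is the tubular shift of Lenzing and de la Pe\~na \cite{LP}, whose relation with normal elements was developed by Kussin \cite{Kus} for finite dimensional algebras. The usual construction relies on Auslander--Reiten duality over a base field. We use instead the fact that a non-negative concave function on $\mathbb{Z}$ is constant. We prove Theorem~\ref{thm.1} in Section~\ref{sec.affine} and Theorem~\ref{thm.2} in Section~\ref{sec.centre}. Section~\ref{sec.examples} treats fields of arbitrary characteristic and proves Theorem~\ref{thm.3}.

\section{Non-commutative projective lines over division rings}\label{sec.line}

In this section we recall the structure of $\mathbb{P}^{nc}(V)$ and introduce its function skew field.

\subsection{Non-commutative symmetric algebras}
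For $i\in\mathbb{Z}$, let $D_i$ be $D_0$ or $D_1$ according to the parity of $i$. The right dual of a $D_0$-$D_1$-bimodule $V$ is $V^*=\Hom_{D_1}(V,D_1)$, and its left dual is ${}^*V=\Hom_{D_0}(V,D_0)$. We write $V^{i*}$ for the iterated duals, using left duals when $i<0$. The bimodule $V$ has \emph{symmetric duals} if $V$ and $V^*$ are finite dimensional on both sides and $V\cong V^{**}$.

From now on $V$ is affine. If $n_i$ is the right dimension of $V^{i*}$, then $n_in_{i+1}=4$. Put $r_i=2$ if $n_i=4$, and $r_i=1$ otherwise. Then
\begin{equation}\label{eq.r}
r_{i+2}=r_i\qquad\text{and}\qquad n_ir_{i+1}=2r_i.
\end{equation}

The $\mathbb{Z}$-indexed algebra $A=\mathbb{S}^{nc}(V)$ of \cite{VdB} is generated by $A_{ii}=D_i$ and $A_{i,i+1}=V^{i*}$. Its relations are the images of the unit maps $D_i\to V^{i*}\otimes V^{(i+1)*}$. Let $\sH={\sf Coh}\,\mathbb{P}^{nc}(V)$ be the category of coherent graded right $A$-modules modulo right bounded ones. Its objects are called \emph{sheaves}, and $\cA_i$ denotes the image of $e_iA$. A \emph{bundle} is a finite direct sum of $\cA_i$'s. A sheaf is \emph{torsion} if it has no non-zero map to a bundle, and $\sT$ is the category of torsion sheaves.

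The following is proved in \cite[Sections 4 and 5]{CN2}, with part (2) coming from \cite{Nym}.

\begin{theorem}[Chan--Nyman]\label{thm.CN}
\begin{enumerate}
\item $\sH$ is a hereditary abelian category, every sheaf is a quotient of a bundle, and $\Hom(\cA_j,\cA_i)=A_{ij}$.
\item There are exact Euler sequences $0\to\cA_{i+2}\to\cA_{i+1}^{n_i}\to\cA_i\to0$.
\item The torsion sheaves and the bundles form a torsion pair. Every sheaf is the direct sum of a torsion sheaf and a bundle.
\item $\Ext^1(\cA_j,\cM)\cong{}^*\Hom(\cM,\cA_{j+2})$ for every sheaf $\cM$.
\item There is a derived equivalence between $\sH$ and $\Lambda$ sending $\cA_0\oplus\cA_1$ to $\Lambda$. It restricts to an equivalence $\Hom(\cA_0\oplus\cA_1,-)$ from $\sT$ to the category of regular $\Lambda$-modules. The other indecomposable modules correspond to shifts of the $\cA_i$.
\end{enumerate}
\end{theorem}

By (3), subsheaves of bundles are bundles. Hence every sheaf has a resolution
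\begin{equation}\label{eq.res}
0\to\cM_1\to\cM_0\to\cM\to0
\end{equation}
by bundles. By (4), $\Ext^1(\cA_j,\cA_i)=0$ for $i\leq j+1$, and $\Ext^1(\cA_j,\sT)=0$ for all $j$.

\subsection{Rank and degree}
Define
$$\chi_j(\cM)=r_j\big(\dim_{D_j}\Hom(\cA_j,\cM)-\dim_{D_j}\Ext^1(\cA_j,\cM)\big).$$
Both dimensions are finite for $\cM=\cA_j,\cA_{j+1}$. They are therefore finite for all $\cA_i$ by the Euler sequences, and for all $\cM$ by (\ref{eq.res}). We have $\chi_j(\cA_j)=r_j$ and $\chi_j(\cA_{j+1})=0$, so the Euler sequences and (\ref{eq.r}) give $\chi_j(\cA_i)=r_i(j-i+1)$. Consequently there are integer valued functions $\rk$ and $\deg$, additive on exact sequences, such that
$$\chi_j(\cM)=(j+1)\rk\cM+\deg\cM,\qquad \rk\cA_i=r_i,\qquad\deg\cA_i=-ir_i.$$

\begin{lemma}\label{lem.basic}
Let $\cM$ be a sheaf.
\begin{enumerate}
\item For all $j\gg0$, we have $\Ext^1(\cA_j,\cM)=0$ and $\cM$ is a quotient of a finite sum of copies of $\cA_j$.
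\item $\cM$ is torsion if and only if $\rk\cM=0$. In that case $r_j\dim\Hom(\cA_j,\cM)=\deg\cM$ for all $j$, and this number is positive unless $\cM=0$.
\item $\sT$ is a Serre subcategory whose objects have finite length, and $\sH$ is noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds for bundles, and passes to their quotients because $\sH$ is hereditary.

If $\cM$ is torsion then $\chi_j(\cM)=r_j\dim\Hom(\cA_j,\cM)\geq0$ for all $j\in\mathbb{Z}$, which forces $\rk\cM=0$. Positivity of the degree follows from (1). Non-zero bundles have positive rank, so (2) holds, as does the first claim of (3).

In an ascending chain of subsheaves of $\cM$, the rank is constant from some term $\cM'$ on. The rest of the chain then lies, modulo $\cM'$, in the torsion part of $\cM/\cM'$, which has finite length.
\end{proof}

It follows that an indecomposable $\Lambda$-module $N$ is regular if and only if $r_0\dim Ne_0=r_1\dim Ne_1$. This is the definition used in \cite{Rin} and \cite{CN1}. The next observation will be used three times.

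\begin{lemma}\label{lem.concave}
Let $\lambda$ be a non-negative real function on isomorphism classes of bundles which is additive on direct sums. Suppose $\lambda(\cM)\geq\lambda(\cM')+\lambda(\cM'')$ for every exact sequence of bundles $0\to\cM'\to\cM\to\cM''\to0$. Then $\lambda$ is a constant multiple of $\rk$.
\end{lemma}
\begin{proof}
By the Euler sequences and (\ref{eq.r}), the function $i\mapsto\lambda(\cA_i)/r_i$ is concave on $\mathbb{Z}$. Being non-negative, it is constant.
\end{proof}

\subsection{Lattices and the function skew field}\label{sec.lattices}
A \emph{line bundle} is a bundle of rank one, that is, an $\cA_i$ with $r_i=1$. Line bundles of the same degree are isomorphic. A non-zero map from a line bundle to a bundle is injective. Since $\chi_j(\cA_i)>0$ for $j\geq i$, a sheaf of positive rank contains every line bundle of sufficiently negative degree. We fix a line bundle $\cL\in\{\cA_0,\cA_1\}$ and put $D=\End\cL$. For any line bundle $\cN$ with $\deg\cN\geq\deg\cL$ we have
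\begin{equation}\label{eq.RR}
\dim_D\Hom(\cL,\cN)=\deg\cN-\deg\cL+1.
\end{equation}

By \cite[Chapitre II]{Gab1}, $\sH$ is the category of noetherian objects in a locally noetherian Grothendieck category. Let $\cK$ be the injective hull of $\cL$ in that category. It contains no non-zero torsion sheaf. On the other hand, $\cK/\cL$ is a union of torsion sheaves. Indeed, otherwise it would contain line bundles $\cA_j$ with $j\gg0$, and these would lift to $\cK$ because $\Ext^1(\cA_j,\cL)=0$. This is impossible as $\cL$ is essential in $\cK$.

An endomorphism of $\cK$ with non-zero kernel therefore has torsion image, and so vanishes. Since $\cK$ is an indecomposable injective, $Q=\End\cK$ is a division ring. We call it the \emph{function skew field}.

A \emph{lattice} is a subsheaf of rank $r$ of some $\cK^r$. The lattices in $\cK^r$ are exactly its essential subsheaves. They are bundles, and they are closed under finite sums and intersections. The lifting argument above shows, by induction, that a bundle of rank $r$ contains $\cA_j^r$ for some line bundle $\cA_j$, which we may take to embed in $\cL$. Hence every bundle is isomorphic to a lattice.

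A map between lattices extends uniquely to a map $\cK^r\to\cK^{r'}$, that is, to a matrix over $Q$. In particular $D=\{q\in Q: q\cL\subseteq\cL\}$. We let $C$ be the centre of $Q$ and call $k=C\cap D$ the \emph{field of constants}.

\section{Points and normal elements}\label{sec.points}

In this section we show that every point gives a uniserial direct factor of $\sT$ and a normal family in $A$.

Let $\cS$ be a simple sheaf and $E=\End\cS$. Note that $\cS$ is torsion. The functor $\Hom(-,\cS)$ is exact on bundles. By the Euler sequences, if one of the left $E$-spaces $\Hom(\cA_i,\cS)$ is finite dimensional, then all of them are. So $\cS$ corresponds to a point if and only if $\dim_E\Hom(\cL,\cS)<\infty$. For $x\in X$, we write $\cS_x$ for the corresponding simple sheaf and put
$$E_x=\End\cS_x,\qquad l_x=\dim_{E_x}\Hom(\cL,\cS_x)\geq1,\qquad \deg x=l_x\deg\cS_x.$$

\subsection{Twisting by divisors}
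Let $\cM\subset\cK^r$ be a lattice. Define $\cM(-x)$ to be the intersection of the kernels of all maps $\cM\to\cS_x$. Define $\cM(x)\subseteq\cK^r$ by letting $\cM(x)/\cM$ be the sum of all copies of $\cS_x$ in $\cK^r/\cM$.

\begin{lemma}\label{lem.dims}
For a lattice $\cM$ of rank $r$,
$$\dim_{E_x}\Hom(\cM,\cS_x)=l_xr=\dim_{E_x}\Ext^1(\cS_x,\cM).$$
Both $\cM/\cM(-x)$ and $\cM(x)/\cM$ are isomorphic to $\cS_x^{l_xr}$, and
$$\cM(x)(-x)=\cM=\cM(-x)(x).$$
\end{lemma}
\begin{proof}
We drop the subscript $x$. Lemma~\ref{lem.concave} gives $\dim_E\Hom(\cM,\cS)=lr$. A basis of this space embeds $\cM/\cM(-x)$ in $\cS^{lr}$. The embedding is onto, since every map $\cM\to\cS$ factors through $\cM/\cM(-x)$.

Suppose $\cN\supseteq\cM$ is a lattice with $\cN/\cM\cong\cS^a$. Then $a\leq\dim_E\Hom(\cN,\cS)=lr$. Hence $\cM(x)/\cM\cong\cS^{a(\cM)}$ for some $a(\cM)\leq lr$. Moreover,
$$a(\cM)=\dim_E\Hom(\cS,\cK^r/\cM)=\dim_E\Ext^1(\cS,\cM).$$
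The functor $\Ext^1(\cS,-)$ is exact on bundles, so $a$ is a multiple of $\rk$ by Lemma~\ref{lem.concave}. Since $\cL/\cL(-x)\cong\cS^l$, we have $a(\cL(-x))\geq l$, and therefore $a=l\cdot\rk$.

Finally, $\cM(x)(-x)\subseteq\cM\subseteq\cM(-x)(x)$ by definition. Comparing degrees gives equality.
\end{proof}

If $x\neq y$, then $\cM(-x)+\cM(-y)=\cM$. So $\cM(-x)/(\cM(-x)\cap\cM(-y))\cong\cS_y^{l_yr}$, and Lemma~\ref{lem.dims} gives $\cM(-x)(-y)=\cM(-x)\cap\cM(-y)$. The twists at different points therefore commute. Let $\operatorname{Div}X$ be the free abelian group on $X$. We obtain an action $\cM\mapsto\cM(Z)$ of the divisors $Z=\sum Z_x\,x\in\operatorname{Div}X$ on lattices.

For lattices $\cM,\cN\subset\cK^r$, let $[\cM:\cN]_x$ be the multiplicity of $\cS_x$ in $\cM/(\cM\cap\cN)$ minus its multiplicity in $\cN/(\cM\cap\cN)$. This index is additive, and it is non-negative when $\cN\subseteq\cM$.

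\begin{proposition}\label{prop.twist}
Let $\cM\subset\cK^r$ and $\cN\subset\cK^{r'}$ be lattices, and let $q:\cK^r\to\cK^{r'}$.
\begin{enumerate}
\item $[\cM(Z):\cM]_x=rl_xZ_x$ and $\deg\cM(Z)=\deg\cM+r\deg Z$. For $r>0$, we have $\cM(Z)\subseteq\cM(Z')$ if and only if $Z\leq Z'$.
\item $q\cM\subseteq\cN$ if and only if $q(\cM(Z))\subseteq\cN(Z)$.
\item If $q\cM=\cN$, then $q(\cM(Z))=\cN(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from Lemma~\ref{lem.dims}. The forward implication in (2) is clear from the definitions when $Z=\pm x$. It therefore holds for all $Z$, and the converse is the same statement for $-Z$.

In (3), $\cN'=q(\cM(Z))$ is a lattice contained in $\cN(Z)$. By (2) we have $\cN=q\cM\subseteq\cN'(-Z)$, and so $\cN(Z)\subseteq\cN'$.
\end{proof}

Recall that a \emph{normal family of degree $\delta$} consists of elements $g_i\in A_{i,i+\delta}$ with $A_{ij}g_j=g_iA_{i+\delta,j+\delta}$ for all $i,j$.

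\begin{corollary}\label{cor.normal}
Each point $x$ gives a normal family of degree $\delta=\deg x$, in which $g_i:\cA_{i+\delta}\to\cA_i$ is injective with image $\cA_i(-x)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop.twist}(2), twisting is an autoequivalence of the category of bundles. So $\cA_i(-x)$ is indecomposable, and its rank and degree show that it is isomorphic to $\cA_{i+\delta}$. Let $g_i$ be such an isomorphism. Normality is the equality $\Hom(\cA_j,\cA_i)=\Hom(\cA_j(-x),\cA_i(-x))$.
\end{proof}

\subsection{The uniserial category at a point}
Let $\sT_x$ be the category of torsion sheaves all of whose composition factors are $\cS_x$. For $Y\subseteq X$, let $\sF_Y$ consist of the torsion sheaves having no composition factor $\cS_y$ with $y\in Y$. We put $\sF=\sF_X$.

\begin{theorem}\label{thm.tubes}
Let $x\in X$ and $Y\subseteq X$.
\begin{enumerate}
\item If $\cS\not\cong\cS_x$ is simple, then $\Ext^1(\cS,\cS_x)=0=\Ext^1(\cS_x,\cS)$. Hence $\sT\cong(\coprod_{y\in Y}\sT_y)\times\sF_Y$.
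\item $\sT_x$ is uniserial and has a unique indecomposable $\cU_n$ of each length $n\geq1$. It is given by $\cL/\cL(-nx)\cong\cU_n^{l_x}$.
\item No non-zero object of $\sF$ is endofinite as a $\Lambda$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a resolution (\ref{eq.res}) of a torsion sheaf $\cM$, so that $\rk\cM_0=\rk\cM_1$. There are exact sequences of $E_x$-spaces
\begin{gather*}
0\to\Hom(\cM,\cS_x)\to\Hom(\cM_0,\cS_x)\to\Hom(\cM_1,\cS_x)\to\Ext^1(\cM,\cS_x)\to0,\\
0\to\Hom(\cS_x,\cM)\to\Ext^1(\cS_x,\cM_1)\to\Ext^1(\cS_x,\cM_0)\to\Ext^1(\cS_x,\cM)\to0.
\end{gather*}
In each of them the two middle terms have the same finite dimension, by Lemma~\ref{lem.dims}. Hence so do the two outer terms. Taking $\cM=\cS$ gives the vanishing in (1). The product decomposition follows because all objects of $\sT$ have finite length.

Taking $\cM=\cS_x$ shows that $\Ext^1(\cS_x,\cS_x)$ is one-dimensional over $E_x$ on both sides. By Gabriel's criterion \cite[8.3]{Gab2}, every indecomposable of $\sT_x$ is then uniserial. If $\cU\in\sT_x$ is indecomposable, then $\Hom(\cS_x,\cU)$ is one-dimensional, and hence so is $\Ext^1(\cS_x,\cU)$. By induction there is at most one indecomposable of each length.

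The sheaf $\cL/\cL(-nx)$ has top $\cS_x^{l_x}$, Loewy length at most $n$, and length $nl_x$. It is therefore a sum of $l_x$ indecomposables of length $n$. This proves (2).

For (3), let $\cM$ be an endofinite torsion sheaf with a simple subsheaf $\cS$. The sum $\cS^a$ of all copies of $\cS$ in $\cM$ is stable under $\End\cM$. So $\Hom(\cL,\cS^a)$ has finite length over $\End\cM$, and hence over $\End\cS^a$. Thus $\cS$ is a point.
\end{proof}

\section{Complements of points and regular modules}\label{sec.affine}

In this section we show that removing any non-empty set of points leaves an affine curve. By a \emph{Dedekind domain} we mean a two-sided hereditary noetherian domain with no idempotent ideals other than $0$ and itself; see \cite[Chapter 5]{MR}. Division rings are allowed.

Fix a non-empty set $Y\subseteq X$. In this section $Z$ ranges over the effective divisors supported in $Y$. Define
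$$R_Y=\{q\in Q: q\cL\subseteq\cL(Z)\text{ for some }Z\}=\bigcup_Z\Hom(\cL(-Z),\cL).$$
This is a subring of $Q$ by Proposition~\ref{prop.twist}. Let $\sH_Y$ be the quotient of $\sH$ by the Serre subcategory $\sT_Y=\coprod_{y\in Y}\sT_y$.

\begin{theorem}\label{thm.affine}
\begin{enumerate}
\item The functor $\Hom_{\sH_Y}(\cL,-)$ is an equivalence from $\sH_Y$ to the category of finitely generated right $R_Y$-modules. It induces an equivalence $\sF_Y\cong{\sf tors}\,R_Y$.
\item A simple sheaf in $\sF_Y$ is a point if and only if the corresponding simple module has annihilator $P$ with $R_Y/P$ artinian. This gives a bijection from $X\setminus Y$ to the set of non-zero maximal ideals of $R_Y$.
\item $R_Y$ is a Dedekind domain with ring of fractions $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $R=R_Y$ and fix $y\in Y$.

(1) Let $\cM'\subseteq\cM$ be lattices with $\cM/\cM'\in\sT_Y$. Induction on length shows that $\cM'\supseteq\cM(-Z)$ for some $Z$. Hence
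$$\Hom_{\sH_Y}(\cM,\cN)=\varinjlim_Z\Hom(\cM(-Z),\cN)$$
whenever $\cN$ has no non-zero subsheaf in $\sT_Y$. In particular $\End_{\sH_Y}\cL=R$.

If $\cM$ is a line bundle, then $\cM(-Z)\cong\cA_j$ with $j\to\infty$ as $Z$ increases. Lemma~\ref{lem.basic}(1) then shows that $\cM$ is projective in $\sH_Y$, and that every object of $\sH_Y$ is a quotient of a finite sum of copies of $\cM$. So $\sH_Y$ is equivalent to the category of finitely presented right $R$-modules. Since $\sH_Y$ is noetherian, $R$ is right noetherian. Non-zero right ideals come from line bundles, so $R$ is right hereditary.

A module is torsion if and only if it contains no copy of $R$. This happens if and only if the corresponding sheaf has rank zero, because a sheaf of positive rank contains $\cL(-ny)$ for $n\gg0$. Hence ${\sf tors}\,R\cong\sT/\sT_Y\cong\sF_Y$. In particular, finitely generated torsion modules have finite length.

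(2) Let $\cS\in\sF_Y$ be simple. By Theorem~\ref{thm.tubes}(1), the groups $\Hom(\sT_Y,\cS)$ and $\Ext^1(\sT_Y,\cS)$ vanish. So the corresponding module is $\Hom(\cL,\cS)$, and its endomorphism ring is $\End\cS$. The density theorem gives the first claim.

The annihilator $P_x$ of the module of a point $x\notin Y$ is thus maximal, and it determines $x$. It is non-zero, as otherwise $R$ would be a division ring with a non-zero torsion module. Conversely, if $P$ is a non-zero maximal ideal, then $R/P$ is a torsion module, and hence an artinian ring. So $P=P_x$ for some $x$.

(3) Let $q\in Q^\times$. For $n\gg0$ there are non-zero maps
$$a:\cL(-ny)\to\cL\cap q^{-1}\cL\qquad\text{and}\qquad b:\cL+q\cL\to\cL(ny).$$
Then $a,qa,b,bq\in R$, so $Q$ is the two-sided ring of fractions of $R$.

A right noetherian, right hereditary ring is left semihereditary \cite{Sm}. Let $I_1\subseteq I_2\subseteq\cdots$ be finitely generated left ideals containing an element $c\neq0$. Their duals $\{q\in Q:I_nq\subseteq R\}$ form a descending chain of right modules between $c^{-1}R$ and $R$. This chain stops because $c^{-1}R/R$ has finite length. The $I_n$ are projective, hence reflexive, so their chain stops too. Thus $R$ is left noetherian and left hereditary.

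Finally, $P_x$ consists of those $q$ with $q\cL\subseteq\cL(Z-x)$ for some $Z$. A non-zero $q\in P_x^n$ therefore satisfies $[\cL:q\cL]_x\geq nl_x$, and so $\bigcap_nP_x^n=0$. Every non-zero proper ideal lies in some $P_x$, so none is idempotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
Combine Theorems~\ref{thm.CN}(5), \ref{thm.tubes} and \ref{thm.affine}. The ring $R=R_X$ has no non-zero maximal ideal, so it is simple.
\end{proof}

To compare this with \cite{CN1}, assume the hypotheses of that paper, and let $g$ be the normal family of degree $\delta$ constructed there. It is shown in \cite[Section 10]{CN1} that the sheaves $\cA_i/g_i\cA_{i+\delta}$ are simple of degree $\delta$ and mutually isomorphic, with endomorphism ring of dimension $\delta$. They therefore define a point $x$ with $l_x=1$ and $\cA_i(-x)=g_i\cA_{i+\delta}$. For $\cL=\cA_0$, it follows that $R_{\{x\}}=A[g^{-1}]_{00}$.

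\section{The centre and the number of points}\label{sec.centre}

In this section we prove Theorem~\ref{thm.2}. We first show that the zeros and poles of central elements lie in $X$. We then use a third point to construct central elements with prescribed zeros and poles.

\subsection{Divisors of central elements}

\begin{lemma}\label{lem.subfunctor}
Let $G$ assign to each lattice $\cM$ a lattice $G(\cM)\subseteq\cM$. Suppose that for all lattices $\cM,\cN$ and all matrices $q$ over $Q$:
\begin{enumerate}
\item[(a)] $q\cM\subseteq\cN$ implies $qG(\cM)\subseteq G(\cN)$;
\item[(b)] $q\cM=\cN$ implies $qG(\cM)=G(\cN)$.
\end{enumerate}
Then there is a divisor $Z\geq0$ with $G(\cM)=\cM(-Z)$ for all $\cM$.
\end{lemma}
\begin{proof}
We may assume that $G(\cM)\neq\cM$ for some $\cM$. Choose a simple sheaf $\cS$ and a surjection $\phi:\cM\to\cS$ which kills $G(\cM)$.

Let $\psi:\cN\to\cS$ be any map from a lattice. The fibre product $\mathcal{P}=\cM\times_{\cS}\cN$ is a lattice, and its second projection $p_2$ maps it onto $\cN$. By (b) and (a),
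$$\psi G(\cN)=\psi p_2G(\mathcal{P})=\phi p_1G(\mathcal{P})\subseteq\phi G(\cM)=0.$$
In particular $\Hom(\cL,\cS)=\Hom(\cL/G(\cL),\cS)$, which is finite dimensional over $\End\cS$. So $\cS=\cS_x$ for a point $x$, and $G(\cN)\subseteq\cN(-x)$ for all $\cN$.

By Proposition~\ref{prop.twist}, the rule $\cN\mapsto G(\cN)(x)$ satisfies the hypotheses of the lemma. We conclude by induction on the degree of $\cL/G(\cL)$.
\end{proof}

\begin{proposition}\label{prop.div}
For each $f\in C^\times$ there is a unique divisor $\dv f=\sum v_x(f)x$ such that $f\cM=\cM(-\dv f)$ for all lattices $\cM$. The map $\dv$ is a homomorphism with kernel $k^\times$, and its values have degree zero. Each $v_x$ is a (possibly trivial) valuation on $C$.
\end{proposition}
\begin{proof}
Put $G(\cM)=\cM\cap f\cM$. As $f$ commutes with all matrices over $Q$, condition (a) of Lemma~\ref{lem.subfunctor} holds. For the same reason, $\lambda(\cM)=\deg(\cM/G(\cM))$ depends only on the isomorphism class of $\cM$. It is non-negative and additive on direct sums.

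Suppose $q\cM=\cN$, and let $\cM'=\cM\cap\ker q$. This is a lattice in $\ker q$, which is isomorphic to a power of $\cK$. Since $f$ maps $\ker q$ onto itself, $G(\cM)\cap\ker q=G(\cM')$. Hence $\deg G(\cM)=\deg G(\cM')+\deg qG(\cM)$, which gives
$$\lambda(\cM)=\lambda(\cM')+\lambda(\cN)+\deg\big(G(\cN)/qG(\cM)\big).$$
Every exact sequence of bundles arises in this way, so $\lambda$ is a multiple of $\rk$ by Lemma~\ref{lem.concave}. The last term above therefore vanishes, and this is condition (b).

We conclude that $\cM\cap f\cM=\cM(-Z_1)$ for a fixed divisor $Z_1$. Similarly $\cM\cap f^{-1}\cM=\cM(-Z_2)$. Thus $f(\cM(-Z_2))=\cM(-Z_1)$, and we may take $\dv f=Z_1-Z_2$. It has degree zero because $f\cL\cong\cL$. The other claims follow from Proposition~\ref{prop.twist} and the inclusion $(f+f')\cL\subseteq f\cL+f'\cL$.
\end{proof}

\begin{lemma}\label{lem.integral}
Let $q\in Q^\times$ be algebraic over $C$, with minimal polynomial $T^m+c_1T^{m-1}+\dots+c_m$. If $q\cL\subseteq\cL(Z)$, then $c_i\cL\subseteq\cL(iZ)$ for all $i$.
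\end{lemma}
\begin{proof}
For $n\geq0$, write $q^n=\sum_{i<m}\gamma_{n,i}q^i$ with $\gamma_{n,i}\in C$. Fix $i$. Apply the density theorem to the simple $Q\otimes_CQ^{op}$-module $Q$. It gives finitely many $a_j,b_j\in Q^\times$ such that $\sum_ja_jq^hb_j=\delta_{hi}$ for $0\leq h<m$. Then $\gamma_{n,i}=\sum_ja_jq^nb_j$ for all $n$.

Put $\cM=\bigcap_jb_j^{-1}\cL$ and $\cN=\sum_ja_j\cL$. As $q^n\cL\subseteq\cL(nZ)$, we get $\gamma_{n,i}\cM\subseteq\cN(nZ)$. So if $\gamma_{n,i}\neq0$, then for every $x\in X$,
$$0\leq[\cN(nZ):\cM(-\dv\gamma_{n,i})]_x=l_x\big(nZ_x+v_x(\gamma_{n,i})\big)+[\cN:\cM]_x.$$
Thus $v_x(\gamma_{n,i})\geq-nZ_x-O(1)$ as $n\to\infty$.

Extend $v_x$ to a $\mathbb{Q}$-valued valuation on an algebraic closure of $C$. Every root $\mu$ of the minimal polynomial satisfies $\mu^n=\sum_i\gamma_{n,i}\mu^i$. Hence $nv_x(\mu)\geq-nZ_x-O(1)$, and so $v_x(\mu)\geq-Z_x$. It follows that $v_x(c_i)\geq-iZ_x$ for all $x$ and $i$.
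\end{proof}

\subsection{Constructing central elements}

\begin{lemma}\label{lem.finite}
Suppose $t\in Q^\times$ centralizes $D$, and $t\cL=\cL(Z)$ with $Z\neq0$. Let $Z_+$ be the positive part of $Z$ and let $d=\deg Z_+$. Then $D[t]$ is a polynomial ring, and $Q$ has right dimension at most $d$ over its ring of fractions $D(t)$. The centralizer of $D(t)$ in $Q$ has dimension at most $d$ over $C$.
\end{lemma}
\begin{proof}
We have $\deg Z=0$, so $Z_+\neq0$. Now $t^n\cL=\cL(nZ)$ is contained in $\cL(nZ_+)$ but not in $\cL((n-1)Z_+)$. Hence the powers of $t$ are independent over $D$.

Let $q_1,\dots,q_m\in Q$ be right independent over $D(t)$, and put $\cN=\sum q_i\cL$. The elements $q_it^j$ with $0\leq j\leq n$ are right independent over $D$, and they lie in $\Hom(\cL,\cN(nZ_+))$. By (\ref{eq.RR}) we get $m(n+1)\leq nd+O(1)$, so $m\leq d$.

Let $B$ be the centralizer of $D(t)$. The ring $Q\otimes_CB^{op}$ acts on the right $D(t)$-space $Q$ by left and right multiplication. This ring is simple, because $Q$ is central simple over $C$. It therefore embeds in $\End_{D(t)}(Q)$, which has left dimension at most $d$ over $Q$. Hence $\dim_CB\leq d$.
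\end{proof}

\begin{proposition}\label{prop.principal}
Let $Z$ be a divisor of degree zero, and suppose some point $z$ is not in its support. Then a positive multiple of $Z$ has the form $\dv f$ with $f\in C^\times$.
\end{proposition}
\begin{proof}
We may assume $Z\neq0$. Since $\cL(Z)\cong\cL$, there is $u\in Q^\times$ with $u\cL=\cL(Z)$. By Proposition~\ref{prop.twist}(2), $\End\cL(Z)=D$ as subrings of $Q$. So $\beta(a)=u^{-1}au$ defines an automorphism of $D$. We first use $z$ to show that a power of $\beta$ is inner.

Consider the $E_z$-$D$-bimodule $W=\Hom(\cL,\cS_z)$, which is finite dimensional on both sides. Write $Z=Z_+-Z_-$. Neither $\cL/\cL(-Z_-)$ nor $\cL(Z)/\cL(-Z_-)$ has $\cS_z$ as a composition factor. By Theorem~\ref{thm.tubes}(1), the restriction maps
$$W\longrightarrow\Hom(\cL(-Z_-),\cS_z)\longleftarrow\Hom(\cL(Z),\cS_z)$$
are isomorphisms of $E_z$-$D$-bimodules. Precomposition with $u:\cL\to\cL(Z)$ therefore gives an $E_z$-linear bijection $\theta:W\to W$ with
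$$\theta(wa)=\theta(w)\beta(a)\qquad(w\in W,\ a\in D).$$

Make $\End_{E_z}(W)$ a right $D$-space by $(\phi\cdot a)(w)=\phi(w)a$. It is isomorphic to $W^{l_z}$, so it is finite dimensional. Choose $m$ minimal such that there is a relation
$$\theta^m(w)=\sum_{i<m}\theta^i(w)d_i\qquad\text{for all }w\in W,$$
with $d_i\in D$. The $d_i$ are unique, and some $d_i$ is non-zero because $\theta$ is bijective. Replacing $w$ by $wa$ and using uniqueness gives $d_i\beta^m(a)=\beta^i(a)d_i$ for all $a\in D$. With $n=m-i$, this says that $t=u^nd_i^{-1}$ centralizes $D$. Also $t\cL=\cL(nZ)$.

By Lemma~\ref{lem.finite}, $t$ is algebraic over $C$, say of degree $h$. Let $c\neq0$ be the constant term of its minimal polynomial. Lemma~\ref{lem.integral} gives $c\cL\subseteq\cL(hnZ)$. These two line bundles have the same degree, so they are equal. Thus $\dv c^{-1}=hnZ$.
\end{proof}

\subsection{Classification of points}
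By a \emph{place} of $C/k$ we mean a valuation ring $O$ of $C$ with $k\subseteq O\neq C$.

\begin{proof}[Proof of Theorem~\ref{thm.2}]
Suppose $X$ has at least three elements. For distinct points $x,y$, Proposition~\ref{prop.principal} applied to $(\deg y)x-(\deg x)y$ gives $f\in C$ with
\begin{equation}\label{eq.separate}
v_x(f)>0>v_y(f).
\end{equation}
In particular $C\neq k$. This proves (1).

Now let $f$ be any element of $C\setminus k$. Then $\dv f\neq0$, so Lemma~\ref{lem.finite} applies with $t=f$; let $d$ be the bound it provides. As $f$ is transcendental over $k$, the group $k(f)^\times/k^\times$ has infinite rank. It embeds in $\operatorname{Div}X$, so $X$ is infinite.

Let $K$ be the centre of $D$. An element of $K$ centralizes $D(f)$, so it has degree at most $d$ over $C$. By Lemma~\ref{lem.integral} with $Z=0$, its minimal polynomial has coefficients in $k$. So $K/k$ is algebraic, and its elements have degree at most $d$. If $k$ is perfect, this makes $K/k$ finite.

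Any $d+1$ elements of $C$ are right dependent over $D(f)$. Take a shortest dependence relation, with one coefficient equal to $1$. Conjugating it by elements of $D(f)^\times$ shows that all its coefficients lie in the centre $K(f)$ of $D(f)$. Hence the $K(f)$-span of $C$ has dimension at most $d$. It follows that $C$ is algebraic over $k(f)$, and finite over $k(f)$ if $k$ is perfect.

By (\ref{eq.separate}), the valuation rings $O_x$ of the $v_x$ are pairwise distinct places. It remains to show that every place $O$ is one of them. Choose $f\in C\setminus O$. For a finite extension $C'$ of $k(f)$ inside $C$, let
$$X(C')=\{x\in X:O_x\cap C'=O\cap C'\}.$$
This set is finite, since its elements satisfy $v_x(f)<0$. We claim it is non-empty. By the Riemann--Roch theorem for the function field $C'/k$, there is $f'\in C'$ whose only pole is $O\cap C'$. As $f'\notin k$, the divisor $\dv f'$ is non-zero of degree zero, so $v_x(f')<0$ for some $x$. Then $O_x\cap C'$ is a pole of $f'$, and $x\in X(C')$.

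The non-empty finite sets $X(C')$ shrink as $C'$ grows. Hence some $x$ lies in all of them, and $O=O_x$.
\end{proof}

\section{Examples}\label{sec.examples}

In this section we apply the theory to bimodules over fields, and then construct a non-commutative projective line without points.

\subsection{Bimodules over fields}
Let $V$ have dimension $(2,2)$ over fields $K_0,K_1$ of any characteristic. Let $\Gamma$ be the commutative ring of operators on $V$ generated by $K_0$ and $K_1$. Then $V$ is \emph{algebraic} if $K_0$ is finite over the subfield $K_0\cap K_1$ of $\Gamma$.

If $\Gamma=K_0=K_1$, then $\Lambda$ is the Kronecker algebra. Otherwise $\Gamma$ has dimension two over each $K_i$, and $V\cong\Gamma$ as a $\Gamma$-module, because a non-scalar $2\times2$ matrix has a cyclic vector. In that case $\Gamma$ is a Frobenius algebra over each $K_i$, so all duals of $V$ are isomorphic to $\Gamma$. In both cases $V$ is affine.

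In characteristic $\neq2$, the next result can be obtained from \cite{Rin}, \cite{CN1} and \cite{Ryd}. Here we also allow characteristic two, and in particular inseparable extensions $\Gamma/K_i$.

\begin{corollary}\label{cor.fields}
If $V$ as above is non-algebraic, then $X$ has one or two elements. The category of regular $\Lambda$-modules is the product of the corresponding uniserial categories and the category of finite length modules over a simple Dedekind domain which is not a division ring.
\end{corollary}
\begin{proof}
Identify $V$ with $\Gamma$. For a maximal ideal $\mathfrak{m}$ of $\Gamma$, multiplication makes $(\Gamma/\mathfrak{m},\Gamma/\mathfrak{m})$ a $\Lambda$-module with endomorphism ring $\Gamma/\mathfrak{m}$. It is indecomposable and its two dimensions are equal, so it is regular. It is also endofinite, so $X\neq\emptyset$ by Theorem~\ref{thm.tubes}(3).

Next consider the module $(K_0,\Gamma/K_1)$ defined by the quotient map $\Gamma\to\Gamma/K_1$. It is regular of degree one, and hence a simple regular module. Its endomorphism ring is $\{a\in K_0:aK_1\subseteq K_1\}=K_0\cap K_1$. So it is not a point. Therefore $R_X$ is not a division ring, and ${\sf tors}\,R_X$ is the category of finite length modules.

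Suppose $X$ has more than two elements. By Theorem~\ref{thm.2} there is $f\in C\setminus k$. By Lemma~\ref{lem.finite}, $Q$ embeds in a matrix ring over the commutative field $D(f)$, so $R_X$ satisfies a polynomial identity. Kaplansky's theorem on primitive rings with a polynomial identity makes the simple domain $R_X$ artinian, and hence a division ring. This is a contradiction.
\end{proof}

\subsection{A projective line without points}
Let $F=\mathbb{C}(s)$. Let $D$ be the ring of fractions of $F[\partial]$, where $\partial s=s\partial+1$. This is the first Weyl skew field. A \emph{differential module} is a left $F[\partial]$-module which is finite dimensional over $F$. For such a module $M$, put $M_D=M\otimes_FD$. We let $F[\partial]$ act on $M_D$ on the left by
$$a(m\otimes d)=am\otimes d\quad(a\in F),\qquad\partial(m\otimes d)=\partial m\otimes d+m\otimes\partial d.$$

\begin{lemma}\label{lem.diff}
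\begin{enumerate}
\item This action extends to $D$, and $M\mapsto M_D$ is an exact tensor functor to $D$-$D$-bimodules. The bimodule $M_D$ has dimension $\dim_FM$ on each side, and both of its duals are isomorphic to $(M^\vee)_D$.
\item If $M$ is simple, then $M_D$ is a simple bimodule.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An operator with leading term $a\partial^n$ sends an element of $M\otimes_FF[\partial]$ with leading term $m\otimes\partial^h$ to one with leading term $am\otimes\partial^{n+h}$. So non-zero operators act injectively on $M\otimes_FF[\partial]$. Clearing denominators on the right, they act injectively on $M_D$. They then act bijectively, since $M_D$ is a finite dimensional right $D$-space. Hence the action extends to $D$.

The functor is exact, and it sends the unit object $F$ to $D$. The isomorphism
$$M_D\otimes_DN_D\to(M\otimes_FN)_D,\qquad(m\otimes1)\otimes(n\otimes d)\mapsto m\otimes n\otimes d,$$
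commutes with the left actions of $F$ and $\partial$, and so with that of $D$. Tensor functors preserve dual pairs, so $(M^\vee)_D$ is both a left and a right dual of $M_D$. The left dimension of $M_D$ is then the right dimension of $(M^\vee)_D$, which is $\dim_FM$.

(2) We imitate the usual proof that the Weyl algebra is simple. A non-zero sub-bimodule $U$ contains a non-zero element $w=\sum_im_i\otimes\partial^i$. It also contains $ws-sw=\sum_iim_i\otimes\partial^{i-1}$. Repeating this, we see that $M'=\{m:m\otimes1\in U\}$ is non-zero. It is an $F$-subspace, and it is stable under $\partial$ because $\partial(m\otimes1)-(m\otimes1)\partial=\partial m\otimes1$. So $M'=M$ and $U=M_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
Let $M$ be the differential module of the Airy equation $y''=sy$. Its differential Galois group is $SL_2(\mathbb{C})$ \cite[Chapter VI]{Kap}. The tensor category generated by $M$ is thus equivalent to the category of finite dimensional rational representations of $SL_2(\mathbb{C})$, with $M$ going to the standard representation \cite[Theorem 2.33]{vdPS}. In particular every $\Sym^nM$ is simple. Also $M^\vee\cong M$, and under this isomorphism the coevaluation map has image $\bigwedge^2M\subset M\otimes M$.

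Put $V=M_D$. By Lemma~\ref{lem.diff}(1), $V$ is affine of dimension $(2,2)$. We may identify the duals $V^{i*}$ with $V$, one after another, so that the relations of $A$ all become $(\bigwedge^2M)_D$. Exactness then gives
$$A_{ij}\cong(\Sym^{j-i}M)_D\qquad(i\leq j).$$
By Lemma~\ref{lem.diff}(2), this is a simple bimodule of dimension $j-i+1$.

A non-zero member of a normal family of degree $\delta>0$ would span a one-dimensional sub-bimodule of some $A_{i,i+\delta}$, so there is none. Hence $X=\emptyset$ by Corollary~\ref{cor.normal}. By Theorem~\ref{thm.tubes}(3), no non-zero regular module is endofinite.

The other cardinalities already occur over fields. The Kronecker algebra has infinitely many points.

For two points, let $\sigma$ be an automorphism of infinite order of a field $K$, and take $V=K\oplus K_\sigma$. This bimodule is non-algebraic and $\Gamma\cong K\times K$. The two maximal ideals of $\Gamma$ give non-isomorphic endofinite regular modules of degree one. So $|X|=2$ by Corollary~\ref{cor.fields}.

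For one point, take the $F$-bimodule $V=F+F\partial\subset F[\partial]$. By \cite[Section 10]{CN1} and the last paragraph of Section~\ref{sec.affine}, there is a point $x$ with $R_{\{x\}}\cong F[\partial]$. This ring is simple, so $X=\{x\}$ by Theorem~\ref{thm.affine}(2).
\end{proof}

\end{document}
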